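# Discrete specializations of sesquilinear representations: the optimal Salem criterion, and a converse for the Burau representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scherich proved that a sesquilinear representation over $\mathbb Z[t^{\pm1}]$ whose form is definite near $t=1$ is discrete at infinitely many Salem numbers. We determine exactly the complex parameters at which definiteness on a given arc forces discreteness. We show that $\exp((c+o(1))\log^2X)$ of them are Salem numbers below $X$, with $c$ explicit. For the Burau representation of $B_n$ we prove a converse: if $n$ is large and $|z|^{\pm1}\le\exp(cn^{1/6})$, then discreteness at $z$ forces $z$ to be an algebraic unit whose remaining conjugates are close to $1$. This classifies the discrete real specializations up to size $n^{2-o(1)}$. Finally, for every $n\ge4$ the discrete parameters are nowhere dense.

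## 1. Introduction

Let $\Lambda=\mathbb Z[t^{\pm1}]$. For a scalar or matrix $M$ over $\mathbb Q(t)$, put $M^*(t)=M(1/t)^{\mathsf T}$. A representation $\rho:G\to GL_r(\Lambda)$ is *discrete at* $z\in\mathbb C^\times$ if setting $t=z$ gives a discrete image in $GL_r(\mathbb C)$. As in [S2], Salem numbers may be quadratic. We write $\beta_n$ for the reduced Burau representation of $B_n$.

### Previous results

The main theorem of Scherich [S2] is the following. If $\rho$ preserves a form $J=J^*$ that is positive definite near $t=1$, then $\rho$ is discrete at infinitely many Salem numbers. Her proof shows that a Salem number works if its non-real conjugates lie in the arc of definiteness, and produces such numbers by taking powers. By Squier [Sq], this applies to $\beta_n$. Götze and Gusakova [GG] counted Salem numbers of *fixed* degree and found the distribution of their conjugates.

Scherich [S1] also classified the discrete real specializations of $\beta_3$; they include whole half-lines. Complex regions of discreteness for $\beta_3$ appear in [EGMS]. Roots of unity were studied for general $n$ by McMullen [Mc] and Venkataramana [V]. I know of no earlier converse to the Salem criterion, and of no classification off the unit circle for $n\ge4$.

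### New results

Put
$$y=y(t)=2-t-t^{-1}.$$
This maps the unit circle onto $[0,4]$ and $(1,\infty)$ onto $(-\infty,0)$. Fix a closed interval $I\subsetneq[0,4]$ of positive length, and let $\kappa=|I|/4<1$.

Call $\rho$ **$I$-unitary** if there is a matrix $J=J^*$ over $\mathbb Q(t)$ such that

- $\rho(g)^*J\rho(g)=J$ for all $g$, and
- $J(w)$ is defined and definite whenever $y(w)\in I$.

Definiteness at a single point of the circle, anywhere, gives this for some $I$. Call $z$ **regular** if $|z|=1$ or $J(z)$ is defined and invertible. All but finitely many $z$ are regular.

Call $z$ **$I$-admissible** if $y(z)$ is an algebraic integer and all its conjugates other than $y(z)$ and $\overline{y(z)}$ lie in $I$. The admissible real numbers $z>1$ are the Salem numbers whose non-real conjugates lie in $y^{-1}(I)$.

**Theorem A.**

1. *A number $z\in\mathbb C^\times$ is $I$-admissible if and only if every $I$-unitary representation for which $z$ is regular is discrete at $z$. For non-admissible $z$, there is a two-dimensional counterexample with $G$ free of rank two.*
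2. *The number $S_I(X)$ of $I$-admissible Salem numbers in $(1,X]$ satisfies*
$$\log S_I(X)=\frac{(\log X)^2}{2\log(1/\kappa)}+O_I(\log X\,\log\log X).$$

Thus "infinitely many" in Scherich's theorem becomes $\exp((c+o(1))\log^2X)$, and the set of parameters cannot be enlarged. The implication from admissibility to discreteness is her argument, extended to complex parameters. The converse and the count are new.

The counterexamples in Theorem A depend on $z$. Our main result is that the Burau representation by itself forces arithmeticity of the parameter.

**Theorem B.** *There is an absolute constant $C$ with the following property. Let $n\ge2$, $z\in\mathbb C^\times$, $y_0=y(z)$ and $L=\log\big(n(2+|y_0|)\big)$. Suppose that $n\ge CL^6$ and that $\beta_n$ is discrete at $z$. Then $y_0$ is an algebraic integer, so $z$ is an algebraic unit. Moreover, every conjugate $y'\notin\{y_0,\bar y_0\}$ of $y_0$ satisfies*
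$$|y'|\le C^2L^{12}/n^2 .$$

For comparison, Theorem A gives discreteness when $y_0$ is an algebraic integer and all these conjugates lie in $[0,4\sin^2(\pi/n))$. So the necessary and sufficient conditions have the same scale $n^{-2}$, up to the factor $L^{12}$.

**Corollary C.**

1. *There is $c>0$ such that the following holds for all large $n$. Suppose that $|y(z)|\le cn/(\log n)^6$, or that $y(z)$ is real and $|y(z)|\le cn^2/(\log n)^{12}$. Then $\beta_n$ is discrete at $z$ if and only if $z+z^{-1}$ is a rational integer or an imaginary quadratic integer. Neither power of $n$ can be increased.*
2. *Fix $A>0$. As $n\to\infty$, the number of real $z\in(1,n^A]$ at which $\beta_n$ is discrete is $n^{f(A)+o(1)}$, where $f(A)=\sum_{i\ge0}\max(A-2i,0)$. The number of Salem numbers among them is also $n^{f(A)+o(1)}$.*

The last result has no restriction on the size of $z$. It shows that the half-lines of [S1] disappear once there are four strands.

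**Theorem D.** *For every $n\ge4$, the set of parameters at which $\beta_n$ is discrete is nowhere dense in $\mathbb C^\times$, and its real points are nowhere dense in $\mathbb R$.*

We do not classify all discrete parameters for a fixed $n$. In particular, Theorem B does not assert that the small conjugates $y'$ lie in $[0,4]$.

## 2. An obstruction to discreteness

Consider a free $\Lambda$-module of finite rank with a $\Lambda$-valued form. We assume the form is $*$-linear in the first variable, linear in the second, and satisfies
$$\langle w,v\rangle=t\,\langle v,w\rangle^*. \tag{1}$$
A **root** is a vector $a$ with $\langle a,a\rangle=1+t$. For a root $a$, put
$$\tau_a(v)=v-\langle a,v\rangle a .$$
Using (1), one checks that $\tau_a$ is an isometry of determinant $-t$. Also $\tau_{ga}=g\tau_ag^{-1}$ for every isometry $g$. For two roots, put
$$N(a,b)=\langle a,b\rangle\langle a,b\rangle^*\in\mathbb Z[y].$$

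We use Jørgensen's inequality [J]: if $U,V\in SL_2(\mathbb C)$ generate a non-elementary discrete subgroup of $PSL_2(\mathbb C)$, then
$$|\operatorname{tr}^2U-4|+|\operatorname{tr}[U,V]-2|\ge1 .$$

**Lemma 1.** *Let $y_0=y(z)\neq0$, and let $\nu$ be the value of $N(a,b)$ at $t=z$. Suppose that the group generated by $\tau_a,\tau_b$ is discrete at $z$ and that $\nu\notin\{0,4-y_0\}$. Then $|\nu|\ge1/(|y_0|+10)$.*

*Proof.* Specialize at $z$, and call the resulting group $H$. The Gram determinant of $a,b$ is
$$(1+z)^2-z\nu=z(4-y_0-\nu)\ne0 .$$
So the space is the direct sum of the plane spanned by $a,b$ and the common kernel of $\langle a,\cdot\rangle$ and $\langle b,\cdot\rangle$. Since $H$ fixes this kernel pointwise, we may regard $H$ as the discrete subgroup of $GL_2(\mathbb C)$ generated by
$$\begin{pmatrix}-z&-\langle a,b\rangle\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\-\langle b,a\rangle&-z\end{pmatrix}.$$
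Divide both matrices by $\sqrt{-z}$ to obtain $U,V\in SL_2(\mathbb C)$. Then $\operatorname{tr}U=\operatorname{tr}V$, $\operatorname{tr}^2U=y_0$ and $\operatorname{tr}UV=2-\nu$. The Fricke trace identity gives
$$\operatorname{tr}[U,V]-2=\nu(\nu-4+y_0)\neq0 .$$
Hence $H$ is irreducible.

The projective image of $H$ is discrete. Indeed, suppose $h_j\in H$ tends projectively to the identity. The commutators of $h_j$ with the two generators tend to the identity in $H$, so they are eventually trivial. Then $h_j$ is scalar by Schur's lemma.

Suppose $|\nu|<1/(|y_0|+10)$. The Jørgensen sum of the generating pair $(UV,U)$ is
$$|\nu|\,|\nu-4|+|\nu|\,|\nu-4+y_0|<1,$$
so the projective group is elementary. It has no fixed point on $\mathbb P^1$. By the classification of discrete elementary groups [B, §5.1], there are two possibilities.

- It preserves a pair of points, which some generator exchanges. That generator has trace zero, contradicting $y_0\ne0$.
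- It is $A_4$, $S_4$ or $A_5$. Then every nonzero value of $|\operatorname{tr}^2-4|$ exceeds $1$, contradicting $0<|\nu(\nu-4)|<1$. ∎

## 3. Proof of Theorem A(1)

### Admissible parameters give discrete images

Let $z$ be admissible and regular. Then $z$ is an algebraic unit. Each of its conjugates lies in $\{z^{\pm1},\bar z^{\pm1}\}$ or in $y^{-1}(I)$.

Consider the matrices $M\in\rho(G)$ for which $M(z)$ lies in a fixed compact neighbourhood of the identity in $GL_r(\mathbb C)$. The matrices $M(1/z)$ are bounded. If $|z|=1$, this follows by complex conjugation. Otherwise it follows from
$$M(1/z)^{\mathsf T}=J(z)M(z)^{-1}J(z)^{-1}.$$
So $M(\bar z^{\pm1})$ is bounded too. At any other conjugate $w$, the matrix $M(w)$ lies in the compact unitary group of $J(w)$.

The entries of $M(z)$ are therefore integers of $\mathbb Q(z)$ with all conjugates bounded. There are finitely many such integers, so $\rho$ is discrete at $z$.

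### Small integer polynomials

Let $b_j$ be the monic Chebyshev polynomial of degree $j$ for $I$. We use three standard facts.

- The roots of $b_j$ lie in $I$, and $\sup_I|b_j|\le2\kappa^j$.
- For $j\ge1$, $b_j$ takes the values $\pm2\kappa^j$ alternately at $j+1$ points of $I$.
- For $w\in\mathbb C\setminus I$, the quantity $|b_j(w)|/\kappa^j$ grows exponentially.

The next lemma belongs to the classical theory of Kakeya and Fekete. We include a proof.

**Lemma 2.** *There is a monic $P_I\in\mathbb Z[y]$ with $\sup_I|P_I|<1$. If $z$ is not admissible and $y_0=y(z)$, there is $P\in\mathbb Z[y]$ with $\sup_I|P|<1$ and $0<|P(y_0)|<1$.*

*Proof.* Let $\Sigma\subset\mathbb C$ be finite and stable under complex conjugation, and put $h=\prod_{s\in\Sigma}(y-s)$. Define $u_j=y^j$ for $j<|\Sigma|$, and $u_j=h\,b_{j-|\Sigma|}$ otherwise. Then $u_j$ is real and monic of degree $j$, and $\sum_j\sup_{I\cup\Sigma}|u_j|<\infty$.

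By rounding coefficients from the top down, every real polynomial can be written as an integer polynomial plus an error $\sum\theta_ju_j$ with $|\theta_j|\le\frac12$. A monic polynomial rounds to a monic polynomial of the same degree. All the errors lie in one compact subset of $C(I\cup\Sigma)$.

Now let $A_j$ be real polynomials tending uniformly to zero on a set $K\subset I\cup\Sigma$, and let $P_j$ be their roundings. A subsequence of $(P_j)$ converges uniformly on $K$. So $P=P_j-P_i$ satisfies $\sup_K|P|<1$ for all large $i<j$ in this subsequence. We apply this three times.

First take $\Sigma=\emptyset$, $K=I$ and $A_j=u_j$. This gives $P_I$.

Next suppose $y_0$ is not an algebraic integer. Take $\Sigma=\{y_0,\bar y_0\}$, $K=I\cup\Sigma$ and $A_j=u_j$. Then $P$ is monic, so $P(y_0)\ne0$.

In the remaining case, $y_0$ has a conjugate $y_1$ outside $K=I\cup\{y_0,\bar y_0\}$. Take $\Sigma=\{y_0,\bar y_0,y_1,\bar y_1\}$ and
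$$A_j=(y-y_0)(y-\bar y_0)\,b_j/(j\kappa^j).$$
Then $|P_j(y_1)|\to\infty$. So we can choose $j$ with $P(y_1)\neq0$, and hence $P(y_0)\ne0$. ∎

### Non-admissible parameters fail

Let $z$ be non-admissible. Then $y_0\notin\{0,4\}$. Take $P$ from Lemma 2, and replace it by a high power so that
$$|4-y_0|\,|P(y_0)|^2<1/(|y_0|+10).$$
On $\Lambda^2$ put
$$J=\begin{pmatrix}1&P\\P&1\end{pmatrix},\qquad\langle v,w\rangle=(1+t)\,v^*Jw .$$
This form satisfies (1). The basis vectors $a,b$ are roots with $N(a,b)=(4-y)P^2$.

The matrices $\tau_a,\tau_b$ preserve $J$, which is positive definite over $I$ and invertible at $z$. So they define an $I$-unitary representation of the free group of rank two for which $z$ is regular. By Lemma 1, it is not discrete at $z$. ∎

## 4. Proof of Theorem A(2)

Put $\lambda=\log(1/\kappa)$. Let $E$ be the set of algebraic integers with all conjugates in $I$. Taking norms shows that $P_I$ vanishes on $E$, so $E$ is finite.

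### Lower bound

We perturb Chebyshev polynomials, a device going back to R. M. Robinson. Let $d\ge1$. We claim that
$$S_I(X)\ge\frac{X^{d+1}\kappa^{d(d+1)/2}}{8\,(16d)^d}\qquad\text{whenever}\quad X\kappa^d\ge16d\,(|E|+3). \tag{2}$$
The hypothesis implies $X\ge24(d+1)$. Consider the polynomials
$$F=b_{d+1}+\sum_{k=0}^da_kb_k,\qquad \frac X4\le a_d\le\frac X2,\qquad |a_k|\le A_k:=\frac{X\kappa^{d-k}}{16d}\quad(k<d).$$
At the $d+1$ alternation points of $b_d$, the term $a_db_d$ has modulus at least $X\kappa^d/2$. The other terms total at most $(2+X/8)\kappa^d$, which is smaller. So $F$ has $d$ roots in $I$.

Comparing the sums of the roots of $F$ and $b_{d+1}$ shows that the last root $y_0$ satisfies $|y_0+a_d|\le4(d+1)$. Hence $2-X\le y_0<0$, and $y_0=y(s)$ for a unique $s\in(1,X]$.

Choose $a_d,\dots,a_0$ in turn so that $F\in\mathbb Z[y]$. Each $a_k$ then ranges over a coset of $\mathbb Z$. At the last step, discard the at most $|E|$ values of $a_0$ for which $F$ vanishes somewhere on $E$. This leaves at least $X/8$ choices for $a_d$ and at least $A_k$ choices for each other $a_k$.

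Every resulting $F$ is irreducible, because a factor not vanishing at $y_0$ would have its roots in $E$. So distinct $F$ give distinct admissible Salem numbers $s$. This proves (2).

For large $X$, take $d=\lfloor(\log X-2\log\log X)/\lambda\rfloor$. The hypothesis of (2) holds, and
$$\log S_I(X)\ge(\log X)^2/(2\lambda)-O_I(\log X\log\log X).$$

### Upper bound

Let $s\le X$ be an admissible Salem number. Write the minimal polynomial of $y_0=y(s)$ as
$$F=(y-y_0)\prod_{i=1}^d(y-y_i),\qquad y_1<\dots<y_d\ \text{ in } I .$$
Apart from finitely many $s$, we have $P_I(y_0)\neq0$. Then $1\le|P_I(y_0)|(\sup_I|P_I|)^d$, so $d=O_I(\log X)$. The case $d=0$ contributes at most $X$ numbers, so fix $d\ge1$.

Let $\mu$ be the arcsine probability measure on $I$. Classically,
$$\int\log|y-w|\,d\mu(y)\ge\log\kappa\quad\text{for all } w\in\mathbb C,$$
with equality for $w\in I$. Also, $\int|y-w|^{-1/4}d\mu(y)$ is bounded for $w\in I$. Since $\log(1+x)\le4x^{1/4}$, we obtain
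$$\int\log\big(|y-w|+4d^{-4}\big)\,d\mu(y)\le\log\kappa+O_I(1/d)\qquad(w\in I).$$

Divide $I$ into $d^4$ equal pieces. Classify the polynomials $F$ by which piece contains each $y_i$. There are at most $d^{4d}$ classes. If $F\ne\tilde F$ are in the same class, then on $I$
$$|F-\tilde F|\le2(X+4)\prod_{i=1}^d\big(|y-y_i|+4d^{-4}\big).$$
Suppose $F-\tilde F$ has degree $j\le d$ and leading coefficient $c$. Integrating the logarithm of this inequality gives
$$\log|c|+j\log\kappa\le\log X+d\log\kappa+O_I(1).$$
So within one class, once the higher coefficients are fixed, the coefficient of $y^j$ takes at most $1+C_IX\kappa^{d-j}$ values. The size of a class is therefore at most
$$\prod_{i\ge0}(1+C_IX\kappa^i)=\exp\Big(\frac{(\log X)^2}{2\lambda}+O_I(\log X)\Big).$$
Summing over the classes and over $d=O_I(\log X)$ finishes the proof. ∎

## 5. Prescribing pairings in the Burau representation

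We use Squier's form in the following normalization. On the free $\Lambda$-module with basis $f_1,\dots,f_n$, put
$$\langle f_i,f_j\rangle=\begin{cases}1&i<j,\\1+t&i=j,\\t&i>j.\end{cases}$$
This satisfies (1). The vectors $e_i=f_i-f_{i+1}$ are roots, with
$$\langle e_i,e_{i+1}\rangle=-t,\qquad\langle e_{i+1},e_i\rangle=-1,\qquad\langle e_i,e_j\rangle=0\quad(|i-j|>1).$$
On their span, $\sigma_i\mapsto\tau_{e_i}$ is the representation $\beta_n$.

The Gram matrix $\Gamma$ of the $e_i$ has determinant $1+t+\dots+t^{n-1}$. The matrix $J=(1+t^{-1})\Gamma$ satisfies $J^*=J$, and every $z$ is regular for it. At $t=e^{i\theta}$, the Hermitian matrix $e^{-i\theta/2}\Gamma$ has least eigenvalue $2\cos(\theta/2)-2\cos(\pi/n)$. Hence
$$\beta_n\text{ is }I\text{-unitary for every }I\subset[0,4\sin^2(\pi/n)). \tag{3}$$

A **Burau root** is a root $a$ in the span of the $e_i$ with $\tau_a\in\beta_n(B_n)$. The set of Burau roots is stable under $\beta_n(B_n)$ and under change of sign. The pairings between the roots used below are versions of the arc pairings that Moody, Long–Paton and Bigelow used to study faithfulness; see [Bi].

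For $i<j$, the **chord** $[i,j]=f_i-f_j$ is a Burau root, because $\tau_{e_j}[i,j]=[i,j+1]$. Put $\delta=1-t$, so that $\delta\delta^*=y$. For chords with four distinct endpoints,
$$\langle[i,j],[k,l]\rangle=\delta\,(\mathbf 1_{i<k<j}-\mathbf 1_{i<l<j}). \tag{4}$$
Thus crossing chords (those whose endpoints alternate) pair to $\pm\delta$, and non-crossing chords are orthogonal.

**Proposition 3.** *Let $m\ge2$, $d\ge1$ and $n\ge28md^3$. Let $Q=\sum_{k=1}^dc_ky^k\in\mathbb Z[y]$ with $|c_k|<m^{2k}$. Then there are Burau roots $a,b$ with*
$$N(a,b)=y^5Q^2 .$$

*Proof.* **Step 1: decomposing $Q$.** Write $|c_k|$ in base $m^2$, and write each of its $k$ digits as a sum of four squares. This expresses $c_ky^k$ as a sum of at most $4k$ terms
$$\varepsilon M^2y^k,\qquad\varepsilon=\pm1,\qquad M=m_1\cdots m_k,\qquad 1\le m_i\le m .$$

**Step 2: a chord diagram.** By (4), only the order of the endpoints matters. So we may draw chords on the real line and number their endpoints afterwards. Start with
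$$p_1=[1,4],\ \ p_2=[3,6],\ \ p_3=[5,8],\ \ p_4=[7,10],\ \ p_5=[9,12],\ \ p_0=[2,11].$$
Their crossing graph is a hexagon. We have $\langle p_i,p_{i+1}\rangle=\delta=-\langle p_{i+1},p_i\rangle$ for $1\le i\le4$, and
$$\langle p_1,p_0\rangle=\delta,\qquad\langle p_5,p_0\rangle=-\delta .$$

For each term $\varepsilon M^2y^k$ we attach a *branch* to a chord $p$, where $p=p_1$ if $\varepsilon=1$ and $p=p_5$ if $\varepsilon=-1$. To do so, add a short chord enclosing one endpoint of $p$ and no other existing endpoint. Then add a chord enclosing only one endpoint of this new chord. Continue until $k+1$ chords have been added. For $1\le i\le k$, replace the $i$th new chord by a set $C_i$ of $m_i$ close nested copies. Let $C_{k+1}$ consist of the last chord, and put $C_0=\{p\}$.

The only new crossings are between consecutive layers of one branch. After changing signs layer by layer, we may assume that
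$$\langle c,c'\rangle=\delta\qquad\text{for all } c\in C_{i-1},\ c'\in C_i .$$
The total number of chords is at most $6+\sum_{k\le d}4k(km+1)\le14md^3$. So $n$ endpoints suffice.

**Step 3: one root for each branch.** The chords in $C_i$ are mutually orthogonal. Hence $T_i=\prod_{c\in C_i}\tau_c$ acts by $v\mapsto v-\sum_{c\in C_i}\langle c,v\rangle c$. Let $w$ be the image of the last chord of the branch under $T_1\cdots T_k$. It is a Burau root.

By descending induction on $i$, each chord of $C_i$, for $1\le i\le k$, has coefficient $(-\delta)^{k+1-i}m_{i+1}\cdots m_k$ in $w$. Therefore
$$\langle p,w\rangle=(-1)^k\delta^{k+1}M,\qquad\langle p,w\rangle\langle w,p\rangle=t\,y^{k+1}M^2 .$$
The root $w$ is orthogonal to the other five hexagon chords and to the roots obtained from the other branches.

**Step 4: adding with signs.** Consider the Burau roots
$$v=\tau_{p_1}\tau_{p_5}\,p_0=p_0-\delta(p_1-p_5),$$
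$$a=\tau_{p_1}\tau_{p_5}\tau_{p_2}\tau_{p_4}\,p_3=p_3-\delta p_2+\delta p_4+\delta^2(p_1+p_5).$$
Since $\tau_{p_1}\tau_{p_5}$ is an isometry, $\langle a,v\rangle=\langle p_3-\delta p_2+\delta p_4,\,p_0\rangle=0$. Put
$$b=\Big(\prod_w\tau_w\Big)v=v-\sum_w\langle w,v\rangle w,$$
where $w$ runs over the branches. For each branch, $\langle w,v\rangle=-\varepsilon\delta\langle w,p\rangle$ and $\langle a,w\rangle=(\delta^*)^2\langle p,w\rangle$. Hence
$$\langle a,b\rangle=\sum_w\varepsilon\,\delta(\delta^*)^2\,t\,y^{k+1}M^2=t\,\delta^*y^2Q .$$
This gives $N(a,b)=y^5Q^2$. ∎

## 6. Proofs of Theorem B and Corollary C

We need a quantitative form of the pigeonhole arguments familiar from the theory of Pisot numbers.

**Lemma 4.** *Let $\xi\in\mathbb C$ and $H\ge2+|\xi|$, and let $D\ge2$ be even. There is a monic $F\in\mathbb Z[x]$ of degree at most $D+2$, with coefficients of modulus at most $DH^2$, such that:*

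1. *$|F(\xi)|\le3DH\,2^{-D/2}$;*
2. *if $F(\xi)=0$, then every root of $F$ other than $\xi$ and $\bar\xi$ has modulus less than $3$.*

*Proof.* Let $h$ be the minimal polynomial of $\xi$ over $\mathbb R$. For $1\le k\le D$, choose coefficients from the top down to obtain
$$F_k=hG_k+r_k\in\mathbb Z[x].$$
Here $G_k$ is real and monic of degree $k$, and $\deg r_k<\deg h$. The non-leading coefficients of $G_k$ and all coefficients of $r_k$ lie in $[-\frac12,\frac12]$. The coefficients of $F_k$ then have modulus at most $H^2$, and $|F_k(\xi)|=|r_k(\xi)|\le H/2$.

The $2^D$ subset sums of the numbers $F_k(\xi)$ lie in a square of side $DH$. Divide it into $(2^{D/2}-1)^2$ equal squares. Two of the sums lie in the same small square. Subtracting them gives a nonzero polynomial
$$F=\sum_k\varepsilon_kF_k,\qquad\varepsilon_k\in\{0,\pm1\},$$
that satisfies the first assertion. After a change of sign, $F$ is monic.

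Write $F=hG+r$, where $G=\sum\varepsilon_kG_k$ and $r=\sum\varepsilon_kr_k$. If $F(\xi)=0$, then $r=0$. The polynomial $G$ is monic, and its coefficient $i$ places below the top has modulus at most $1+i/2$. Since
$$\sum_{i\ge1}(1+i/2)\,3^{-i}=\tfrac78<1,$$
$G$ has no root of modulus at least $3$. ∎

### Proof of Theorem B

We may assume $y_0\ne0$. Put $Y=2+|y_0|$, so that $L=\log(nY)>1$. By taking $C$ large, we may assume that $n$, and hence $L$, exceeds any given absolute constant. Set
$$k_0=\lceil4L\rceil,\qquad D=2\lceil7L^2\rceil,\qquad d=k_0+D+2\le15L^2,\qquad m=\Big\lfloor\frac n{28d^3}\Big\rfloor .$$
For large $C$ we have $m\ge2$ and $m\ge n/(56\cdot15^3L^6)$.

**A gap.** Let $Q=\sum_{k=1}^dc_ky^k\in\mathbb Z[y]$ with $2|c_k|<m^{2k}$. We claim that
$$Q(y_0)=0\qquad\text{or}\qquad|Q(y_0)|\ge Y^{-6}. \tag{5}$$
Suppose $Q(y_0)\ne0$, and apply Proposition 3 to both $Q$ and $2Q$. The resulting values $y_0^5Q(y_0)^2$ and $4y_0^5Q(y_0)^2$ are nonzero and distinct. So at least one differs from $4-y_0$. Lemma 1 gives
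$$4|y_0|^5|Q(y_0)|^2\ge\frac1{|y_0|+10}\ge\frac1{5Y}.$$
Since $Y\ge2$, this implies (5).

**A polynomial inside the gap.** Let $R\in\{1,m^2\}$. Apply Lemma 4 with $\xi=Ry_0$ and $H=n^2Y$, noting that $\log H\le2L$. Put
$$Q(y)=y^{k_0}F(Ry).$$
This has degree at most $d$. Its coefficient of $y^{k_0+j}$ has modulus at most $DH^2m^{2j}$. For large $L$,
$$2DH^2\le2De^{4L}<4^{4L}\le m^{2k_0},$$
so (5) applies to $Q$. On the other hand, since $7\log2>4$, for large $L$ we have
$$|Q(y_0)|\le3DH\,2^{-D/2}\,Y^{k_0}\le\exp\big((4-7\log2)L^2+O(L)\big)<e^{-6L}\le Y^{-6}.$$
Hence $F(Ry_0)=0$.

Taking $R=1$ shows that $y_0$ is an algebraic integer. Then $z$, a root of $t^2-(2-y_0)t+1$, is an algebraic unit.

Now take $R=m^2$, and let $y'\notin\{y_0,\bar y_0\}$ be a conjugate of $y_0$. Then $m^2y'$ is a root of $F$ other than $\xi$ and $\bar\xi$. So $|y'|<3/m^2\le C^2L^{12}/n^2$. ∎

### Proof of Corollary C

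In both parts, $L=O(\log n)$. So Theorem B applies for large $n$, and the bound it gives is
$$\eta=C^2L^{12}/n^2=O\big((\log n)^{12}/n^2\big)<1 .$$
The implied constants are absolute in part 1 and depend on $A$ in part 2.

**Part 1.** If $y_0$ is a rational or imaginary quadratic integer, then $z$ is admissible for every $I$. So $\beta_n$ is discrete at $z$ by (3) and Theorem A.

Conversely, suppose $\beta_n$ is discrete at $z$. Then $y_0$ is an algebraic integer. If it has a conjugate outside $\{y_0,\bar y_0\}$, then its norm is a nonzero integer. This norm has modulus at most $|y_0|\eta$ if $y_0$ is real, and at most $|y_0|^2\eta$ otherwise. For small $c$, the relevant bound is less than $1$, a contradiction.

For sharpness, consider
$$y^2+n^2y-1\qquad\text{and}\qquad y^3+n^2y-1 .$$
Both are irreducible and have a root in $(0,n^{-2})\subset[0,4\sin^2(\pi/n))$. The other root of the quadratic is real, of modulus less than $n^2+1$. The other two roots of the cubic are complex conjugate, of modulus less than $\sqrt{n^2+1}$. By (3) and Theorem A, these other roots give discrete specializations.

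**Part 2.** Let $\beta_n$ be discrete at $z\in(1,n^A]$, and let $F$ be the minimal polynomial of $y_0$, of degree $d+1$. From $1\le|F(0)|\le n^A\eta^d$ we get $d=O_A(1)$. For $0\le i\le d$, the coefficient of $y^{d-i}$ in $F$ is an integer of size $O_A(n^A\eta^i)$. So there are at most $n^{f(A)+o(1)}$ possibilities for $F$, and hence for $z$.

For the lower bound, let $d$ be the largest integer with $2d<A$. If $d=0$, use the quadratic Salem numbers. Otherwise apply (2) with $X=n^A$ and $I=[0,n^{-2}]$, for which $E=\{0\}$ and $\kappa=1/(4n^2)$. This gives at least a constant times
$$n^{A(d+1)-d(d+1)}=n^{f(A)}$$
Salem numbers. By (3) and Theorem A, $\beta_n$ is discrete at each of them. ∎

## 7. Proof of Theorem D

Suppose $a,b$ are Burau roots and $\langle a,b\rangle$ is a nonzero Laurent polynomial vanishing at $z_1$, where $|z_1|\neq1$. Then $N(a,b)$ has an isolated zero at $z_1$, and $y(z_1)\notin\{0,4\}$. By Lemma 1, $\beta_n$ is non-discrete throughout a punctured neighbourhood of $z_1$. So it suffices to show that such zeros are dense in $\mathbb C$, and that the real ones are dense in $\mathbb R$.

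**A family of pairings.** Put $\Phi=1+t+t^2$. Let $W$ be the $\mathbb Q(t)$-span of $e_1,e_2$, and put
$$e'=-\big(t^2e_1+t(1+t)e_2\big)/\Phi\in W .$$
Then $e_3-e'$ is orthogonal to $W$, so it is fixed by $\sigma_1$ and $\sigma_2$. Moreover,
$$\langle e_3,e'\rangle=\frac{t(1+t)}\Phi,\qquad\alpha:=\langle e_3,e_3-e'\rangle=\frac{(1+t)(1+t^2)}\Phi .$$
The braid $\zeta=(\sigma_1\sigma_2)^3$ acts on $W$ as the scalar $t^3$. For odd $\ell>0$, the braid $\varphi=\sigma_1^\ell\sigma_2^{-\ell}$ acts on $W$ with determinant $1$ and trace
$$T=2-t^{-\ell}\Big(\frac{1+t^\ell}{1+t}\Big)^2\Phi .$$

Take any disc off the unit circle and away from $0$. In the real case, take it and all smaller discs below to be centred on $\mathbb R$. After choosing $\ell$ large and passing to a smaller disc $U$, we have $|T|>2$ on $\bar U$. So $\varphi$ has an eigenvalue $\lambda(t)$ on $W$ that is holomorphic and satisfies $|\lambda|>1$ on $\bar U$. It is real for real $t$, and negative for $t>0$.

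The function $T^2-4$ has a simple zero at each primitive cube root of unity. This has two consequences.

- The function $\lambda$ is not of the form $ct^s$ with $s$ real. Otherwise $T^2-4=(ct^s-c^{-1}t^{-s})^2$ on the universal cover of $\mathbb C^\times$, and all its zeros would have even order.
- The function $\lambda$ has degree two over $\mathbb C(t)$. Write $\langle e_3,\varphi^ke'\rangle=c_+\lambda^k+c_-\lambda^{-k}$. Then $c_+$ and $c_-$ are conjugate over $\mathbb C(t)$. Their sum is nonzero, so $c_+\ne0$.

Shrink $U$ so that $c_+$ has no zero on $\bar U$. Then
$$P_{j,k}:=\langle e_3,\zeta^j\varphi^ke_3\rangle=\alpha\,\big(1-t^{3j}\lambda^k\psi_k\big),\qquad\psi_k=-\frac{c_++c_-\lambda^{-2k}}\alpha .$$
As $k\to\infty$, the functions $\psi_k$ converge uniformly on $\bar U$ to the nowhere vanishing function $\psi=-c_+/\alpha$.

**Complex zeros.** Choose logarithms of $t^3$, $\lambda$, $\psi$ and $\psi_k$ on $U$, with $\log\psi_k\to\log\psi$. Fix $z_0\in U$. Since $|z_0|\ne1$, there are integers $j_k,q_k$ such that
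$$j_k\log z_0^3+k\log\lambda(z_0)-2\pi iq_k$$
stays bounded. The ratios $j_k/k$ and $q_k/k$ then converge. Hence
$$\frac1k\big(j_k\log t^3+k\log\lambda+\log\psi_k-2\pi iq_k\big)$$
converges uniformly to a function $\log\lambda-s\log t^3-\text{const}$, with $s$ real. This limit vanishes at $z_0$ and is non-constant. By Hurwitz's theorem, for large $k$ the polynomial $P_{j_k,k}$ is nonzero and has a zero in $U$.

**Real zeros.** The function $\log|\lambda|/\log|t^3|$ is non-constant on $U\cap\mathbb R$. Choose $s$ strictly between its values at two points $t_1,t_2$. Let $k\to\infty$ with $j=-sk+O(1)$. At least one of $t^3$ and $\lambda$ is negative on $U\cap\mathbb R$, so we can choose the parities of $j$ and $k$ to make $t^{3j}\lambda^k\psi$ positive there. Then
$$\frac1k\log\big(t^{3j}\lambda^k\psi_k\big)\longrightarrow\log|\lambda|-s\log|t^3| .$$
The limit has opposite signs at $t_1$ and $t_2$. So for large $k$, the polynomial $P_{j,k}$ changes sign between them. ∎

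## References

[B] A. F. Beardon, *The Geometry of Discrete Groups*, Springer, 1983.

[Bi] S. Bigelow, The Burau representation is not faithful for $n=5$, *Geom. Topol.* 3 (1999).

[EGMS] A. Elzenaar, J. Gong, G. J. Martin, J. Schillewaert, Bounding deformation spaces of Kleinian groups with two generators, arXiv:2405.15970.

[GG] F. Götze, A. Gusakova, On the distribution of Salem numbers, arXiv:1904.03068.

[J] T. Jørgensen, On discrete groups of Möbius transformations, *Amer. J. Math.* 98 (1976).

[Mc] C. T. McMullen, Braid groups and Hodge theory, *Math. Ann.* 355 (2013).

[S1] N. Scherich, Classification of the discrete real specializations of the Burau representation of $B_3$, arXiv:1801.08203.

[S2] N. Scherich, Discrete real specializations of sesquilinear representations of the braid groups, *Algebr. Geom. Topol.* 23 (2023); arXiv:1910.04595.

[Sq] C. C. Squier, The Burau representation is unitary, *Proc. Amer. Math. Soc.* 90 (1984).

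[V] T. N. Venkataramana, Image of the Burau representation at $d$-th roots of unity, *Ann. of Math.* 179 (2014); arXiv:1205.6543.
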